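\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bK}{\overline{K}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prs}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[On the existence of generic covers]{On the existence of generic covers: higher dimensions and positive characteristic}
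\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for generic covers of $\pp^m$, $m\geq 3$, with a prescribed branch hypersurface $B$. If $B$ has the required local singularities, the only obstruction is a class in $H^2(R,\Sigma;\Z/2)$, where $R$ is the normalization of $B$ and $\Sigma$ is its cuspidal locus. Thus the existence of the corresponding symmetric quotients of $\pi_1(\pp^m-B)$ is decided without computing this group. By Zariski's sextics, the same statement is false for plane curves. For these we prove a Riemann existence theorem in characteristic $p\geq 5$: the generic covers branched along a nodal--cuspidal curve are in bijection with those branched along an equisingular reduction of it, even when $p$ divides the order of the monodromy group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety $X$ of dimension $m$ can be presented as a ramified cover of $\pp^m$, and much of its geometry is then recorded by the branch hypersurface $B$ and the group $\pi_1(\pp^m-B)$. The converse problem goes back to Riemann and Enriques: given $B$, decide whether there is a generic cover branched along it.

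When $m=1$, Riemann's existence theorem gives a complete answer over $\C$. The answer carries over to covers of degree $n$ in characteristic $p$ provided that $p>n$ (see \cite{Fu}). The general specialization theorems for branched covers likewise assume that $p$ does not divide the order of the monodromy group (see \cite{SGA}, \cite{Be}).

When $m=2$, the curve $B$ must have even degree and only nodes and cusps, but this is far from sufficient. Zariski \cite{Za} showed that a sextic with six cusps is a branch curve only when the cusps lie on a conic. Segre \cite{Se} extended this to a criterion for the branch curves of smooth surfaces in $\pp^3$ (see \cite{FL} for a modern account). The usual way to treat other curves is to look for epimorphisms from $\pi_1(\pp^2-B)$ to a symmetric group. This group has been studied through braid monodromy and planar degenerations, from the work of Moishezon \cite{Mo} to that of Friedman and Teicher \cite{FT}.

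Uniqueness is better understood than existence. Chisini's conjecture, that $B$ determines a generic cover of degree $n\geq5$, was proved by Kulikov and Nemirovski for $n\geq 12$ and by Kulikov for generic projections (\cite{Ku1}, \cite{Ne}, \cite{Ku2}). Kulikov has recently extended these results to every $m\geq2$ \cite{Ku3}. It is therefore natural to ask what becomes of the existence problem in higher dimension.

Our main result (Theorem \ref{thmMain}) is that for $m\geq3$ it has a complete and simple answer. Suppose that each local branch of $B$ is a discriminant of type $A_\ell$. Let $R$ be the normalization of $B$, let $\Sigma\subset R$ be the cuspidal locus and $W\subset\Sigma$ the swallowtail locus. Then $B$ is the branch hypersurface of a generic cover if and only if there is a line bundle $\cN$ on $R$ with
$$
\cN^{2}\simeq K_R(m+1),\qquad \cN|_\Sigma\simeq \OO_\Sigma(2\Sigma-W).
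$$
No degree and no permutation representation are given in advance; they are produced by the theorem.

The second main result (Theorem \ref{thmRed}) concerns surfaces. If a nodal--cuspidal plane curve has equisingular reduction in characteristic $p\geq5$, then every generic cover branched along it has good reduction, whatever its degree. So the hypothesis $p>n$ is not needed for generic covers of the plane. The bound $p\geq 5$ is sharp.

Both results are proved by first building the germ of the cover along $R$, which is a problem in mod $2$ cohomology, and then algebraizing it. The use of a neighborhood of the normalization of $B$ follows Nori \cite{No}. That formal functions along a subvariety with ample normal bundle are algebraic is due to Hartshorne \cite{Ha}. That a neighborhood of a positive divisor has many meromorphic functions in dimension at least three is the principle behind the theorems of Griffiths \cite{Gr} and Rossi \cite{Ro}. We prove the forms of these two facts that we need. As far as we know, their consequences for branch loci are new.

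The paper is organized as follows. Subsections \ref{subNot} and \ref{subCollar} contain the definitions and the construction of the obstruction class. The main theorem and its consequences for the fundamental group are stated in Subsection \ref{subMain}, and the theorem is proved in Subsection \ref{subProof}. Section \ref{secP} deals with branch curves in positive characteristic and with the associated Galois covers.

\section{Branch hypersurfaces and generic covers}\label{secMain}

This section treats the existence problem. The constructions are needed again in Section \ref{secP}, so we carry them out over a base ring $\La$ of one of two kinds:
\begin{itemize}
\item $\La=\C$ and $m\geq 2$;
\item $m=2$, $6$ is invertible in $\La$, and $\La$ is an algebraically closed field or a complete discrete valuation ring with algebraically closed residue field.
\end{itemize}
We write $\pp^m=\pp^m_\La$. Sheaves, and the word ``locally'', refer to the \'etale topology. Over $\C$ the local normal forms below may be checked analytically, by Artin approximation \cite{Ar}.

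\subsection{Notations for generic covers}\label{subNot}
We start with the local models.

\begin{defi}\label{defStd}
Let $U\to\pp^m$ be \'etale, let $1\leq\ell\leq m$, and let $(a_1,\dots,a_\ell):U\to\mathbb{A}^\ell_\La$ be a smooth morphism. Put
$$
Q=z^{\ell+1}+a_1z^{\ell-1}+\dots+a_\ell,\qquad V=\{Q=0\}\subset U\times\mathbb{A}^1 .
$$
We call $V\to U$ a \emph{standard cover} and denote its discriminant hypersurface by $B_V\subset U$. With primes denoting derivatives in $z$, let
$$
V\supset R_V\supset\Sigma_V\supset W_V
$$
be the subschemes cut out successively by $Q'$, $Q''$, $Q'''$.
\end{defi}

These schemes are smooth over $\La$, and each is a divisor (possibly empty) in the preceding one. The map $R_V\to B_V$ is the normalization. Near a root of multiplicity $j+1\geq2$, the map $V\to U$ is again a standard cover, with $\ell=j$ and all the $a_i$ vanishing at the given point. To see this, factor $Q$ by Hensel's lemma and translate $z$.

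\begin{defi}\label{defMorin}
(i) An integral hypersurface $B\subset\pp^m$ is a \emph{Morin hypersurface} if it is locally a union of hypersurfaces $B_V$ without common components. It is \emph{ordinary} if the functions $a_i$ of the different $B_V$ can be chosen to form, all together, a part of one coordinate system.

(ii) A \emph{generic cover} branched along $B$ is a finite morphism $f:X\to\pp^m$, with $X$ connected, which locally on $\pp^m$ is a disjoint union of standard covers and trivial sheets, and whose ramification divisor maps birationally onto $B$. We denote by $\Cov(B)$ the set of isomorphism classes of such covers, of all degrees.
\end{defi}

Over $\C$, an ordinary Morin curve is an irreducible nodal--cuspidal curve, and (ii) is then the usual notion of a generic cover. An ordinary Morin surface may have a double curve, a cuspidal edge, triple points, swallowtails, and points where the cuspidal edge crosses a smooth sheet. These are the singularities of the discriminant of a stable map between threefolds.

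\begin{notation}
Let $R$ be the normalization of $B$ and $\nu:R\to\pp^m$ the natural map. Then $R$ is smooth and projective over $\La$. A twist by $\nu^*\OO(j)$ is denoted by $(j)$, and $K_R$ is the canonical bundle of $R$ over $\La$.
\end{notation}

The following lemma says that a local model is determined by its discriminant. For cusps over $\C$ this is classical (see \cite{Ku1}).

\begin{lemma}\label{lemLocal}
Let $P$ be a strict henselization of $\pp^m$, and let $A=P[z]/(Q)$ and $A'$ be local $P$-algebras coming from standard covers with the same discriminant hypersurface.
\begin{enumerate}
\item[(1)] $A\simeq A'$ as $P$-algebras.
\item[(2)] The group of $P$-automorphisms of $A$ is generated by $z\mapsto-z$ if $\ell=1$, and is trivial if $\ell\geq2$.
\item[(3)] There is no field strictly between $\Frac \widehat P$ and $\Frac\widehat A$, where hats denote completions.
\end{enumerate}
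\end{lemma}

\begin{proof}
Since $A$ is local, all the $a_i$ lie in the maximal ideal of $P$. Hence the splitting algebra of $Q$,
$$
\widetilde A=P\otimes_{\La[a_1,\dots,a_\ell]}\La[z_0,\dots,z_\ell]/(z_0+\dots+z_\ell),
$$
is local and strictly henselian. It is regular because $(a_1,\dots,a_\ell)$ is smooth. Its fraction field is Galois over $\Frac P$ with group $S_{\ell+1}$. It is ramified only over the discriminant, and the nontrivial inertia groups in codimension one are exactly those generated by transpositions. The same holds for $\widetilde A'$.

By Abhyankar's lemma, the compositum of the two fields is unramified in codimension one over both $\widetilde A$ and $\widetilde A'$. By purity it is \'etale over both, so the two fields are equal. This gives an isomorphism $S_{\ell+1}\simeq S_{\ell'+1}$ which preserves transpositions. Therefore $\ell=\ell'$ and the isomorphism is inner. Since $A$ and $A'$ are the rings of invariants of point stabilizers, (1) follows.

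Statement (2) is the computation of the normalizer of $S_\ell$ in $S_{\ell+1}$. The Galois group is still $S_{\ell+1}$ after completion, so (3) follows from the maximality of $S_\ell$.
\end{proof}

\subsection{Collars and the obstruction class}\label{subCollar}

A standard cover $V\to U$ with $B_V\subset B\times_{\pp^m}U$ gives an \'etale map $R_V\to R$. The sheaf-theoretic restriction of $\OO_V$ to $R_V$ is a sheaf of $\nu^{-1}\OO_{\pp^m}$-algebras.

\begin{defi}
A \emph{collar} of $B$ is a sheaf $\cA$ of $\nu^{-1}\OO_{\pp^m}$-algebras on $R$ which is locally of this form. We denote by $\Col(B)$ the set of isomorphism classes of collars.
\end{defi}

A collar is thus the germ along $R$ of a cover which need not exist. Every generic cover has a collar, and this defines a map $\Cov(B)\to\Col(B)$.

The Jacobian generates an invertible ideal $\cI\subset\cA$ with $\cA/\cI=\OO_R$. We call $\cN=(\cI/\cI^2)^{-1}$ the \emph{normal bundle} of the collar.

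Collars exist locally. By Lemma \ref{lemLocal}(1) any two are locally isomorphic, since an isomorphism of strict henselizations extends to \'etale neighborhoods. In particular the $\Sigma_V$ and $W_V$ glue to smooth subschemes $W\subset\Sigma\subset R$. By Lemma \ref{lemLocal}(2), an automorphism of a collar acts on $\cN$ by $\pm1$ and is determined by this sign. The sign is arbitrary away from $\Sigma$ and equals $+1$ along $\Sigma$. So the sheaf of automorphisms is
$$
J=\ker\big((\Z/2)_R\to(\Z/2)_\Sigma\big).
$$
In other words, the collars form a gerbe banded by $J$. We use the following facts from \cite{Gi}. Such a gerbe has a class in $H^2(R,J)$, which vanishes exactly when there is a global object. The isomorphism classes of global objects then form a torsor under $H^1(R,J)$. A morphism of gerbes which is the identity on $J$ is an equivalence.

\begin{defi}
The \emph{obstruction class} $w(B)\in H^2(R,J)$ is the class of the gerbe of collars. Over $\C$ we have $H^i(R,J)=H^i(R,\Sigma;\Z/2)$.
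\end{defi}

The obstruction has a concrete description. Put $\cM=\OO_\Sigma(2\Sigma-W)$, that is, $\cM=\OO_R(2\Sigma)|_\Sigma\otimes\OO_\Sigma(-W)$.

\begin{prs}\label{prsSpin}
The normal bundle of a collar has canonical isomorphisms
\begin{equation}\label{eqSpin}
\alpha:\cN^2\simeq K_R(m+1),\qquad \beta:\cN|_\Sigma\simeq\cM .
\end{equation}
If $\La$ is a field, then $\cN$ is ample, and $w(B)=0$ if and only if some line bundle $\cN$ on $R$ admits isomorphisms \eqref{eqSpin}.
\end{prs}

\begin{proof}
We work on a standard cover. The Jacobian gives $K_V\simeq\OO_V(R_V)(-m-1)$, and adjunction gives $\alpha$.

Take $z,a_1,\dots,a_{\ell-1}$ as a part of a coordinate system on $V$. Along $R_V$, the kernel of the differential of $V\to U$ is the line bundle $\kappa$ spanned by $\partial_z$. The natural map $\kappa\to\cN$ is given by $\partial_zQ'=Q''$, so $\cN\simeq\kappa(\Sigma)$. Along $\Sigma$ the line $\kappa$ is tangent to $R$, and the natural map $\kappa|_\Sigma\to\OO_R(\Sigma)|_\Sigma$ is given by $Q'''$. Hence $\kappa|_\Sigma\simeq\OO_\Sigma(\Sigma-W)$, which gives $\beta$.

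Both constructions commute with isomorphisms of collars. Therefore $\gamma=\alpha\circ(\beta^{\otimes2})^{-1}$ is a globally defined isomorphism $\cM^2\simeq K_R(m+1)|_\Sigma$, even if there is no global collar. The triples $(\cN,\alpha,\beta)$ with $\alpha|_\Sigma=\gamma\circ\beta^{\otimes2}$ also form a gerbe banded by $J$, so it is equivalent to the gerbe of collars. Over a field, an arbitrary pair \eqref{eqSpin} satisfies the compatibility with $\gamma$ up to a constant on each connected component of $\Sigma$. This constant is removed by rescaling $\beta$.

Finally, $\dim R=m-1$, so $K_R(m)$ is nef by the cone theorem \cite{Mr}; for $m=2$ this is just a count of degrees. Thus $\cN^2$ is ample.
\end{proof}

\subsection{A necessary and sufficient condition on $B$}\label{subMain}

In this subsection $\La=\C$. We first look at two examples.

\begin{example}
Let $X\subset\pp^4$ be a general hypersurface of degree $n$, projected from a general point, and let $H$ be the hyperplane class. The divisors $R\subset X$, $\Sigma\subset R$ and $W\subset\Sigma$ are cut out by the successive polars, of degrees $n-1$, $n-2$ and $n-3$. Then $K_R+4H=2(n-1)H$ and $2\Sigma-W=(n-1)H$, in agreement with \eqref{eqSpin}.
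\end{example}

\begin{example}\label{exSextic}
For a nodal--cuspidal plane curve, the second condition in \eqref{eqSpin} is empty, and the first says that $\deg B$ is even. So a sextic with six cusps which are not on a conic has $w(B)=0$. Nevertheless it is not a branch curve \cite{Za}.
\end{example}

The main theorem says that the phenomenon of Example \ref{exSextic} occurs only in dimension two.

\begin{thm}\label{thmMain}
Let $B\subset\pp^m_\C$ be a Morin hypersurface, $m\geq3$. Then $\Cov(B)\to\Col(B)$ is a bijection. In particular, the following are equivalent:
\begin{enumerate}
\item[(1)] $B$ is the branch hypersurface of a generic cover;
\item[(2)] $w(B)=0$ in $H^2(R,\Sigma;\Z/2)$;
\item[(3)] there is a line bundle $\cN$ on $R$ with $\cN^2\simeq K_R(m+1)$ and $\cN|_\Sigma\simeq\OO_\Sigma(2\Sigma-W)$.
\end{enumerate}
When they hold, $\Cov(B)$ is a torsor under $H^1(R,\Sigma;\Z/2)$.
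\end{thm}

The proof is postponed to Subsection \ref{subProof}. We turn first to some consequences.

\begin{corollary}
If $m\geq4$ and $\Sigma$ is ample on $R$, then the Morin hypersurface $B$ is the branch hypersurface of exactly one generic cover.
\end{corollary}

\begin{proof}
By the Lefschetz theorem, $H^i(R,\Sigma;\Z/2)=0$ for $i\leq m-2$.
\end{proof}

\begin{example}
Let $S\subset\pp^3$ be a general surface of degree $d\geq4$, with hyperplane class $h$. Its dual surface $B$ is a Morin surface with $R=S$. The curve $\Sigma\sim4(d-2)h$ is the parabolic curve, and $W$ is the set of cusps of the Gauss map (see \cite{MS}). Since $\nu^*\OO(1)=(d-1)h$, we have $K_R(4)=(5d-8)h$. The isomorphism $\gamma$ gives $2W\sim(11d-24)h$ on $\Sigma$, which recovers Salmon's number $\deg W=2d(d-2)(11d-24)$.

For odd $d$, condition (3) fails because $h$ is primitive. For even $d$, it says that $W\sim\frac{11d-24}{2}h$ on $\Sigma$. If this held, the theorem would give a smooth threefold $X$ with ramification divisor $S$, which is ample by \cite{Ei}, and with $K_X|_S=-\frac{3d}{2}h$. By the Lefschetz theorem $X$ would be a Fano threefold of index at least $6$, contrary to \cite{KO}. So $W-\frac{11d-24}{2}h$ is a point of order exactly two on the Jacobian of $\Sigma$. In particular the condition along $\Sigma$ cannot be omitted from (3).
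\end{example}

\subsubsection{Symmetric quotients of the fundamental group}

Let $C\subset\pp^2$ be an irreducible nodal--cuspidal curve. Call an epimorphism $\pi_1(\pp^2-C)\to S_n$ \emph{admissible} if it sends meridians to transpositions, the two local meridians at a node to disjoint transpositions, and the two at a cusp to non-commuting ones. The conjugacy classes of admissible epimorphisms, for all $n$, are in bijection with $\Cov(C)$ (see \cite[Proposition 1]{Ku1}).

\begin{corollary}\label{corGroup}
Let $B\subset\pp^m$, $m\geq3$, be a hypersurface whose section $B_3$ by a general $\pp^3$ is an ordinary Morin surface. Let $C$ be a general plane section. Then the group $\pi_1(\pp^m-B)\simeq\pi_1(\pp^2-C)$ has an admissible epimorphism onto some $S_n$ if and only if $w(B_3)=0$. In that case the number of conjugacy classes of such epimorphisms is the order of $H^1(R,\Sigma;\Z/2)$, computed for $B_3$.
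\end{corollary}

Note that nothing is assumed about $B$ in codimension four or more in $\pp^m$.

\begin{proof}
The complements of $B$, $B_3$ and $C$ have the same fundamental group, by Zariski's theorem \cite{HL}. A generic cover branched along $B_3$ has admissible monodromy. Conversely, an admissible epimorphism defines a normal cover of $\pp^3$, and we must check that it is generic.

The local fundamental group at a point of $B_3$ is a product of braid groups, one for each branch. Take two of its standard generators. If they are adjacent in one factor, they are the local meridians at a general point of the cuspidal edge. Otherwise they are the local meridians at a general point of the double curve. Each component of these curves meets the plane of $C$. So the two transpositions overlap in one letter in the first case and are disjoint in the second. Hence each braid group acts by its standard permutation representation, and different factors move disjoint sets of letters. A normal cover is determined by its monodromy, so the cover is generic. Now apply Theorem \ref{thmMain}.
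\end{proof}

\subsection{Proof of the main theorem}\label{subProof}

We have to show that every collar comes from exactly one generic cover. Until the last step, $\La=F$ is an algebraically closed field of either of our two kinds, so $m=2$ is allowed. We begin with a version for normal varieties of the positivity of the ramification divisor (compare \cite{Ei}).

\begin{lemma}\label{lemRam}
Let $g:Y\to\pp^m$ be finite and separable of degree greater than $1$, with $Y$ a normal variety, and let $D$ be its ramification divisor. Then $D$ is connected and meets every prime divisor of $Y$.
\end{lemma}

\begin{proof}
If $m>2$, then $F=\C$. By Bertini's theorem the preimage of a general plane is a normal irreducible surface. It meets every prime divisor in a curve and is ramified exactly along its intersection with $D$. So we may assume $m=2$.

Let $\mu:\widetilde Y\to Y$ be the minimal resolution, and let $H$ be the pullback of a line. We claim that $K_{\widetilde Y}+2H$ is nef. If not, it is negative on an extremal rational curve $E$ with $K_{\widetilde Y}\cdot E<0$ \cite{Mr}. By minimality $\mu$ does not contract $E$, so $H\cdot E\geq1$. On a surface $-K_{\widetilde Y}\cdot E\leq3$, with equality only for a line in $\pp^2$. Hence $(\widetilde Y,H)=(\pp^2,\OO(1))$, contrary to $\deg g>1$.

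We use Mumford's intersection theory on $Y$ \cite{Mu}, in which the pullback of an effective divisor is effective. Since $D\sim K_Y+3H$, every curve $Z\subset Y$ satisfies
$$
D\cdot Z=(K_{\widetilde Y}+3H)\cdot\mu^*Z\geq H\cdot Z>0 .
$$
So $D$ meets $Z$. If $D=D_1+D_2$ with $D_1,D_2$ nonzero, effective and disjoint, then $D_i^2=D\cdot D_i>0$ and $D_1\cdot D_2=0$. This contradicts the Hodge index theorem.
\end{proof}

\begin{notation}
Fix a collar $\cA$. For $e,j\geq0$, define the space of formal sections with a pole of order at most $e$,
$$
\G(e,j)=\varprojlim_r H^0\big(R,(\cI^{-e}/\cI^{r-e})(j)\big).
$$
A nonzero formal section has a leading term, which is a nonzero section of some $\cN^{e-i}(j)$, $i\geq0$. As $R$ is integral, $\bigoplus\G(e,j)$ is a domain. Let $\cK$ be the field of fractions $s/s'$ with $s,s'$ in the same $\G(e,j)$. It contains $F(\pp^m)$.
\end{notation}

The order of vanishing along $R$ is a valuation $v$ on $\cK$ with residue field $F(R)$. It takes only even values on $F(\pp^m)$. For every closed point $x\in R$, taking germs embeds $\cK$ in $\Frac\widehat{\cA}_x$, where $\widehat{\cA}_x$ is the completion of the stalk at its maximal ideal.

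\begin{lemma}\label{lemAlg}
The field $\cK$ is algebraic over $F(\pp^m)$.
\end{lemma}

\begin{proof}
For fixed $e,j$ and $t\to\infty$ we have
$$
\dim\G(te,tj)\leq\sum_{i\geq0}h^0\big(R,\cN^{te-i}(tj)\big)=O(t^m).
$$
Indeed, only $O(t)$ terms are nonzero because $\cN$ is ample, and each of them is $O(t^{m-1})$. Suppose that $s/s'$ is transcendental, with $s,s'\in\G(e,j)$. Consider the products $s^i(s')^{t-i}M$, where $0\leq i\leq t$ and $M$ is a monomial of degree $t$ on $\pp^m$. They are $(t+1)\binom{t+m}{m}$ linearly independent elements of $\G(te,t(j+1))$, which is a contradiction.
\end{proof}

The next proposition is the common core of the two main theorems. It says that a single new formal function is enough to algebraize a collar.

\begin{prs}\label{prsAlg}
The collar $\cA$ comes from a generic cover if and only if $\cK\neq F(\pp^m)$. The cover is then unique: it is the normalization of $\pp^m$ in $\cK$.
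\end{prs}

\begin{proof}
If $\cA$ is the collar of $X$, then expanding the sections of $\OO_X(j)$ along $R$ embeds $F(X)$ in $\cK$. So $\cK\neq F(\pp^m)$.

Conversely, assume $\cK\neq F(\pp^m)$. By Lemma \ref{lemAlg} there is a nontrivial finite extension $L$ of $F(\pp^m)$ inside $\cK$. Take any such $L$, and let $g:Y\to\pp^m$ be the normalization in $L$. The valuation $v$ gives a map $\Spec F(R)\to Y$ over $\pp^m$. It extends to a morphism $\phi:R\to Y$, because $R$ is normal and $g$ is finite.

Let $x\in R$ be a closed point. The ring $\widehat\cA_x$ is normal and its fraction field contains $L$. So it contains the integral closure of $\OO_{\pp^m,\nu(x)}$ in $L$, and reduction modulo $\cI$ induces $\phi$. We obtain local homomorphisms
\begin{equation}\label{eqChain}
\widehat\OO_{\pp^m,\nu(x)}\longrightarrow\widehat\OO_{Y,\phi(x)}\longrightarrow\widehat\cA_x .
\end{equation}
The middle ring is a normal domain, finite over the first. The kernel of the second arrow is a prime ideal lying over zero, so it is zero. By Lemma \ref{lemLocal}(3), one of the two arrows is an isomorphism. In either case $g$ is separable.

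If the first arrow is an isomorphism, $g$ is \'etale at $\phi(x)$, hence at the generic point of $\phi(R)$. If the second one is, $g$ is ramified along $\phi(R)$. Thus the same alternative holds for all $x$. In the first case the prime divisor $\phi(R)$ would be disjoint from the ramification divisor $D$, which Lemma \ref{lemRam} excludes. So the second arrow is an isomorphism for every $x$.

It follows that $Y$ and $D$ are smooth along $\phi(R)$, and that $\phi(R)$ is a connected component of $D$. By Lemma \ref{lemRam}, $D=\phi(R)$. The map $\phi:R\to D$ is finite and birational, hence an isomorphism. By purity $g$ is \'etale outside $D$.

The henselian ring $\cA_x$ is algebraically closed in its completion. So the second arrow in \eqref{eqChain} comes from an isomorphism $\theta_x:\OO^{h}_{Y,\phi(x)}\simeq\cA_x$. Therefore $g$ is a generic cover. Each $\theta_x$ extends to an isomorphism of collars on a connected \'etale neighborhood of $x$. On conormal bundles all these isomorphisms induce the same map, namely the one that sends $u\in L$ with $v(u)=1$ to its leading term. An isomorphism of collars is determined by its action on the normal bundle, so they glue. Thus the collar of $Y$ is $\cA$.

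It remains to show that $L=\cK$. Let $L\subset L'\subset\cK$ be a further finite extension, with normalization $Y'\to Y$. All of the above applies to $Y'$. A point of $Y'$ over $\phi(x)$ is ramified over $\pp^m$, so it lies on $\phi'(R)$ and equals $\phi'(x)$. The completed local rings at $\phi(x)$ and $\phi'(x)$ are both $\widehat\cA_x$. Hence $Y'\to Y$ has degree one, and $L=\cK$. Applied to $L=F(X)$, this also proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $F=\C$ and $m\geq3$, and let $\cA$ be a collar. By Proposition \ref{prsAlg}, it is enough to find an element of $\cK$ with odd valuation.

The bundle $\cN$ is ample and $\dim R\geq2$. So $H^1(R,\cN^i)=0$ for $i<0$ by Kodaira vanishing, and for $i\gg0$ by Serre vanishing. Therefore
$$
c=\sum_{i\in\Z}h^1(R,\cN^i)
$$
is finite. This is the only place where $m\geq3$ is used. Choose an odd $e>0$ with $h^0(R,\cN^e)>c$, and put
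$$
T_r=H^0(R,\cI^{-e}/\cI^{r-e}),\qquad T_1=H^0(R,\cN^e).
$$
The cokernel of $T_{r+1}\to T_r$ embeds in $H^1(R,\cN^{e-r})$. So for every $r$ the image of $T_r$ in $T_1$ has codimension at most $c$. The $T_r$ are finite dimensional, so these images stabilize, and every element of the stable image lifts to $\varprojlim T_r$. The stable image is nonzero. Thus there is $s\in\G(e,0)$ with nonzero image in $T_1$.

Since $1\in\G(e,0)$, we have $s=s/1\in\cK$, and $v(s)=-e$ is odd. Hence $\Cov(B)\to\Col(B)$ is a bijection. The remaining assertions follow from Subsection \ref{subCollar}.
\end{proof}

\section{Branch curves in positive characteristic}\label{secP}

By Example \ref{exSextic}, a collar of a plane curve need not come from a cover. We show in this section that whether it does is unchanged by reduction modulo $p$. Subsection \ref{subEq} recalls the notion of an equisingular family, Subsection \ref{subRed} proves the specialization theorem, and Subsection \ref{subGal} applies it to fundamental groups and Galois covers.

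\subsection{Background on equisingular families}\label{subEq}

Let $\La$ be a complete discrete valuation ring with uniformizer $\pi$ and fraction field $K$. We assume that its residue field $k$ is algebraically closed, of characteristic different from $2$ and $3$.

\begin{defi}
An \emph{equisingular nodal--cuspidal curve} over $\La$ is an irreducible closed subscheme $B\subset\pp^2_\La$ which is given locally by one of the equations
$$
a=0,\qquad ab=0,\qquad 4a^3+27b^2=0,
$$
where $(a,b)$ is an \'etale map to $\mathbb{A}^2_\La$.
\end{defi}

The versal deformations of the node and the cusp are $xy=t$ and $y^2=x^3+t_1x+t_2$. They show that a flat family has this local form exactly when $B_k$ and $B_{\bK}$ are nodal--cuspidal, with the same numbers of nodes and of cusps. Such a $B$ and its two geometric fibers are ordinary Morin curves, and $R$ and $\Sigma$ are smooth and proper over $\La$.

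\begin{lemma}\label{lemCol}
The restriction maps $\Col(B)\to\Col(B_k)$ and $\Col(B)\to\Col(B_{\bK})$ are bijections.
\end{lemma}

\begin{proof}
Apply proper and smooth base change \cite[Chapter VI]{Mi} to $R$ and $\Sigma$, and use the exact sequence $0\to J\to(\Z/2)_R\to(\Z/2)_\Sigma\to0$. It follows that $H^i(R,J)$ restricts isomorphically to both geometric fibers. Restriction of collars is compatible with the class $w$ in $H^2$ and with the action of $H^1$.
\end{proof}

\subsection{The specialization of generic covers}\label{subRed}

\begin{thm}\label{thmRed}
Let $B$ be an equisingular nodal--cuspidal curve over $\La$. Then the restriction maps
$$
\Cov(B_k)\longleftarrow\Cov(B)\longrightarrow\Cov(B_{\bK})
$$
are bijections. In particular, every generic cover branched along $B_{\bK}$, of any degree, is defined over $K$ and has a smooth model over $\La$ whose special fiber is a generic cover branched along $B_k$.
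\end{thm}

The left arrow is an instance of Grothendieck's lifting of tame covers \cite{SGA}, and we include a direct proof. The new assertion is that the right arrow is surjective.

\begin{proof}
(i) \emph{The left arrow is a bijection.} Let $X_k\in\Cov(B_k)$. Near a closed point of $\pp^2_k$, it is a union of trivial sheets and of one standard cover for each branch of $B_k$. By Lemma \ref{lemLocal}(1), it is the special fiber of the analogous union for $B$. We call the latter a local lift.

Any two local lifts are locally isomorphic, by the same lemma. The local automorphisms of the special fiber are generated by permutations of the trivial sheets and by the involutions $z\mapsto-z$, and these lift. So the isomorphism can be chosen to induce the identity on $X_k$. It is then unique modulo each $\pi^s$, because it is unique over the \'etale locus, which is schematically dense.

Thus the local lifts glue modulo each $\pi^s$. By Grothendieck's existence theorem they define a finite flat morphism $X\to\pp^2_\La$, which is unique. Over the completion at a closed point, $X$ is isomorphic to a local lift. By Artin approximation \cite{Ar} the same holds over an \'etale neighborhood. These neighborhoods cover $\pp^2_\La$, so $X$ is a generic cover.

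(ii) \emph{The right arrow is injective.} Suppose that two covers over $\La$ become isomorphic over $\bK$. By Lemma \ref{lemCol} their special fibers have isomorphic collars. By Proposition \ref{prsAlg} the special fibers are isomorphic, and by (i) so are the covers.

(iii) \emph{The right arrow is surjective.} Let $Y\in\Cov(B_{\bK})$ have degree $n\geq2$. By Lemma \ref{lemCol} its collar is $\cA_{\bK}$ for a collar $\cA$ of $B$. We show that $\cA_k$ comes from a cover. Fix $j$ so large that
$$
h^0(Y,\OO_Y(j))>h^0(\pp^2,\OO(j)).
$$
Let $M_r=H^0(R,(\cA/\cI^r)(j))$, and define $M_r^k$ and $M_r^{\bK}$ in the same way on the two fibers. The sheaf $(\cA/\cI^r)(j)$ is an iterated extension of the line bundles $\cN^{-i}(j)$, $0\leq i<r$. Hence $M_r$ is a finite free $\La$-module, and $M_r/\pi M_r$ embeds in $M_r^k$. Flat base change for these line bundles and the five lemma give $M_r\otimes\bK=M_r^{\bK}$. Therefore
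$$
\dim M_r^k\geq\dim M_r^{\bK}.
$$
For large $r$ the bundle $\cN^{-r}(j)$ has negative degree. So on each fiber the transition maps are eventually injective, and hence eventually bijective. For large $r$ the two spaces are thus $\G_k(0,j)$ and $\G_{\bK}(0,j)$. The second contains $H^0(Y,\OO_Y(j))$, and we get
\begin{equation}\label{eqSemi}
\dim\G_k(0,j)>h^0(\pp^2,\OO(j)).
\end{equation}

Suppose that the field $\cK$ of $\cA_k$ equals $k(\pp^2)$. Then an element of $\G_k(0,j)$ is a rational section of $\OO(j)$. It is regular at every point of $B_k$, because the completed stalks of $\cA_k$ are faithfully flat over the local rings of $\pp^2_k$. Its polar divisor is disjoint from $B_k$, hence empty. This contradicts \eqref{eqSemi}.

So by Proposition \ref{prsAlg}, $\cA_k$ is the collar of a generic cover $X_k$. Let $X$ be its lift, given by (i). By Lemma \ref{lemCol} the collar of $X$ is $\cA$. Thus $X_{\bK}$ and $Y$ have the same collar, and $X_{\bK}\simeq Y$ by Proposition \ref{prsAlg}.
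\end{proof}

\begin{remark}
The restriction on the characteristic is necessary. In residue characteristic $2$, a double plane branched along a curve with smooth reduction already has inseparable reduction. In residue characteristic $3$, take a general conic $a$ and a general cubic $b$ over the Witt vectors of $k$. Both fibers of the sextic $4a^3+b^2=0$ have six singular points, all of the form $y^2=x^3$. Over $K$ it is the branch curve of the cubic surface $z^3+3az+b=0$. This model is normal after every extension of $\La$, and its special fiber $z^3+b=0$ is inseparable over the plane.
\end{remark}

\subsection{The fundamental group and the Galois cover}\label{subGal}

Assume now that $k$ has characteristic $p\geq5$ and that $\bK$ is embedded in $\C$. Recall that the Galois cover $X_{Gal}$ of a generic cover $X$ is the normalization of the plane in the Galois closure of the function field of $X$.

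\begin{corollary}
Let $B$ be an equisingular nodal--cuspidal curve over $\La$.
\begin{enumerate}
\item[(1)] For every $n$, the generic covers of degree $n$ branched along $B_k$ are in bijection with the conjugacy classes of admissible epimorphisms $\pi_1(\pp^2_\C-B_\C)\to S_n$.
\item[(2)] If $B_k$ is the branch curve of a generic cover of degree at least $12$, then it is the branch curve of no other generic cover.
\item[(3)] The Galois cover of any generic cover branched along $B_\C$ has a smooth projective model over $\La$, whose special fiber is the Galois cover of the reduction.
\end{enumerate}
\end{corollary}

\begin{proof}
In characteristic zero, the finite \'etale covers of a variety do not change under an extension of algebraically closed fields. So $\Cov(B_{\bK})=\Cov(B_\C)$, and (1) follows from Theorem \ref{thmRed}. Statement (2) holds over $\C$ by \cite{Ku1} and \cite{Ne}, and the same bijection transfers it to $k$.

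For (3), take the model $X$ of Theorem \ref{thmRed}. Normalize $\pp^2_\La$ in the $S_n$-torsor of orderings of the fibers of $X$ over $\pp^2_\La-B$. Locally the result is a disjoint union of copies of the fiber product of the splitting algebras $\widetilde A$ of the branches of $B$. The two branches at a node are transversal, so this fiber product is smooth over $\La$. Its special fiber is given by the same construction for $X_k$.
\end{proof}

\begin{remark}
Let $C$ be a geometrically irreducible nodal--cuspidal curve over a number field, with equisingular reduction at a prime $\mathfrak p\nmid6$. Take for $\La$ the completed strict henselization at $\mathfrak p$. By Theorem \ref{thmRed} the inertia group fixes the class of every generic cover branched along $C$, so its field of moduli is unramified at $\mathfrak p$. For covers of the line, Beckmann's theorem \cite{Be} gives this conclusion when $\mathfrak p$ does not divide the order of the monodromy group, which here is $n!$.
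\end{remark}

\end{document}
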